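\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cav}[1]{\langle #1\rangle_{S\tilde S}}
\newcommand{\nrm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\tS}{\tilde S}
\newcommand{\tx}{\tilde x}
\newcommand{\tu}{\tilde u}
\newcommand{\Pss}{P_{\mathrm{ss}}}
\newcommand{\dt}{\delta t}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\newcommand{\Eqsref}[1]{Eqs.~\eqref{#1}}

\begin{document}

\title{Malliavin weights that do not grow: derivatives of any order
from a pair of replicas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Malliavin weight sampling gives the parameter derivatives of averages
in a stochastic simulation without perturbing the dynamics, but the
mean square of the $n$th order weight grows with time as $t^n$. Here,
we remove this growth at every order without introducing bias. Two
unperturbed replicas carry equal and opposite weights, which are reset
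whenever the replicas become interchangeable. We prove that these
weights are exact at all times, that their moments are bounded in terms
of the interval between resets, and that the variance of a time average
is inversely proportional to the length of the run. For any
geometrically ergodic algorithm with a transition density, the replicas
can simply be independent, so that no coupling, regeneration state or
time window is needed. For Brownian dynamics in a non-convex force
field, a second version gives weights whose bounds are also independent
of the dimension and of the time step. For a harmonic trap, we find the
limiting mean square first order weights in closed form.
\end{abstract}

\maketitle

\section{Introduction}
Malliavin weight sampling (MWS), also known as the likelihood ratio
method \cite{Gly90}, extracts the response of a stochastic simulation
to a change of parameters from unperturbed trajectories. It has been
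applied to reaction networks \cite{PA07}, glass-forming liquids
\cite{Ber07} and Brownian dynamics \cite{WA12}. Warren and Allen
\cite{WA14} gave an updating rule for the weights which holds for a
general algorithm, and extended it to second derivatives. They also
exhibited its main weakness: the mean square weight grows as $t$ at
first order, and as $t^2$ at second order. This growth continues to
limit applications \cite{BKHG26}.

Several remedies exist. One can discard or discount old contributions
to the weight \cite{WA14, BB01}, at the price of a bias. Centring the
observable \cite{AKR16, GO19, PSW21} keeps the variance of a time
average finite, but does not make it vanish for long runs. In steady
state, the weight can be restarted at regeneration times \cite{GL95},
if these can be identified. Averaging over the possible ancestors in a
large population controls the asymptotic variance, under strong mixing
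assumptions \cite{DDS15}. For Brownian dynamics, a tangent vector can
replace the weight, but the known variance bounds restrict the
non-convexity of the potential \cite{AJLR18}. Sticky coupling
\cite{DES24} lifts this restriction, but it is a finite difference
method, whose variance diverges as the perturbation goes to zero.

The methods closest to ours use additional trajectories. Weak
derivative, or ``phantom'', estimators launch pairs of trajectories and
follow them until they merge; they give first derivatives with bounded
variance \cite{Pfl92, HV08}. Wang and Rhee \cite{WR26} combine
likelihood ratios with coupled chains to obtain unbiased first
derivatives in steady state. Arya {\it et al.} \cite{Ary23}
differentiate the Metropolis algorithm using a single alternative
chain, whose non-negative weight is dropped when it rejoins the main
chain; this approach is generalised in Ref.~\cite{Ary26}. The idea that
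merged trajectories stop contributing comes from this body of work. The
estimators just described are for first derivatives, and rely on
auxiliary trajectories which are branched off and then made to merge.

In this paper, we show that one fixed pair of unperturbed replicas
supports exact Malliavin weights of \emph{every} order, with all moments
bounded uniformly in time, in or out of steady state. The replicas need
not merge, or even interact. For non-convex Brownian dynamics, we obtain
bounds on the weights which are free of the dimension and of the time
step. To our knowledge, these results are new, and the last is new even
at first order. All our results are analytical; we report no
simulations.

\section{The construction of pair weights}\label{sec:con}
We use the setting of Ref.~\cite{WA14}. In one step, the system moves
from $S$ to $S'$ according to a propagator, $W(S\to S')$, which depends
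on a parameter, $\lambda$. Detailed balance is not required. Time, $t$,
is counted in steps, and we write
\begin{equation}
Wg(S)=\int\! dS'\,W(S\to S')\,g(S')\,,\quad
w_k=\frac{1}{W}\frac{\partial^kW}{\partial\lambda^k}\,.
\end{equation}
The ordinary weight obeys $q'=q+w_1$, and gives
$\partial\av{A}/\partial\lambda=\av{A\,q}$ for an observable, $A(S)$. As
in ordinary MWS, we assume that $\lambda$-derivatives can be taken under
the average over trajectories. We take $A$ and the initial distribution
to be independent of $\lambda$. Observables, test functions and weight
increments are assumed to have finite moments of all orders.

Our starting point is that the derivative of a probability distribution
integrates to zero. It can therefore be represented by a weight $+D$ on
one replica, $S$, and a weight $-D$ on a second replica, $\tS$. On any
event which leaves the two replicas with the same distribution, these
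weights cancel and can be thrown away.

To make this precise, we define a \emph{pair scheme} to be a random
update which, given $(S,\tS)$, produces new states $(S',\tS')$,
increments $u_k$ and $\tu_k$ for $k=1,\dots,n$, and a reset variable,
$\chi\in\{0,1\}$. For every function $g$, we require
\begin{subequations}\label{eq:cond}
\begin{align}
&\cav{g(S')}=Wg(S)\,,\label{eq:ca}\\
&\cav{u_k\,g(S')}=\frac{\partial^k\,Wg(S)}{\partial\lambda^k}\,,\quad
\cav{u_k\,g(\tS')}=0\,,\label{eq:cb}\\
&\cav{\chi\,g(S')}=\cav{\chi\,g(\tS')}\,,\label{eq:cc}
\end{align}
\end{subequations}
together with the same conditions with the replicas exchanged. Here,
$\cav{\cdots}$ is the average over one update from given states. The
first condition says that each replica follows the unperturbed
dynamics. The second says that each increment measures the response of
its own replica only. The third expresses the cancellation. Both
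replicas start from the given initial distribution.

The first order \emph{pair weight} starts at zero, and obeys
\begin{equation}
D_1'=(1-\chi)\,D_1+u_1-\tu_1\,.
\label{eq:rule1}
\end{equation}
With the shorthand $g_\pm=[g(S)\pm g(\tS)]/2$, we claim that
\begin{equation}
\frac{\partial\av{A}}{\partial\lambda}=\av{A_-D_1}
\label{eq:first}
\end{equation}
at every step. Indeed, \Eqsref{eq:cond} give
\begin{equation}
\cav{g_-'D_1'}=(Wg)_-D_1+
\Bigl(\frac{\partial W}{\partial\lambda}g\Bigr)_{\!+}\,.
\end{equation}
If \Eqref{eq:first} holds for all observables before the step, then the
average of the right-hand side is the product rule for the derivative
of $\av{Wg}$. The claim follows by induction. Without resets,
\Eqref{eq:first} is the familiar two-sample covariance estimator
\cite{KHW19}.

The simplest pair scheme uses independent replicas. Suppose that $W$ is
a density with respect to a fixed measure, such as volume in a
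continuous state space, or counting measure in a discrete one. Each
step then consists of the following:
\begin{itemize}
\item advance the two replicas independently, with the usual algorithm;
\item set $u_k=w_k(S\to S')$ and $\tu_k=w_k(\tS\to\tS')$;
\item set $\chi=1$ with probability
\begin{equation}
\min\Bigl\{1,\,
\frac{W(S\to\tS')\,W(\tS\to S')}{W(S\to S')\,W(\tS\to\tS')}\Bigr\}
\label{eq:swap}
\end{equation}
and $\chi=0$ otherwise, and update the weights.
\end{itemize}
Equation~\eqref{eq:ca} is immediate, and \Eqref{eq:cb} follows from
independence, since $w_k$ has zero mean. On the event $\chi=1$, the
joint density of the new states is the smaller of the numerator and the
denominator in \Eqref{eq:swap}. This is symmetric in $S'$ and $\tS'$,
which proves \Eqref{eq:cc}.

The test in \Eqref{eq:swap} asks whether the replicas might have swapped
destinations. It is related to the path exchange argument of Karlin and
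McGregor \cite{KM59}, and to the retrospective detection of
regenerations \cite{MTY95}, but it needs only the values of $W$. Nothing
is actually swapped, and the same two trajectories serve for all
parameters and observables.

\section{Higher derivatives, time averages and the size of the weights}
One might expect higher derivatives to need more replicas, but two are
enough. The $n$th order pair weight starts at zero, and obeys
\begin{equation}
\begin{split}
D_n'&=(1-\chi)\,D_n+u_n-\tu_n\\
&\qquad+\sum_{k=1}^{n-1}\binom{n}{k}(u_k+\tu_k)\,D_{n-k}\,.
\end{split}
\label{eq:rule}
\end{equation}
Note that the reset acts only on the first term; the sum always uses the
lower order weights from before the step. Our first main result is that,
\emph{for any pair scheme, any order and any time,}
\begin{equation}
\frac{\partial^n\av{A}}{\partial\lambda^n}=\av{A_-D_n}\,.
\label{eq:exact}
\end{equation}

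To prove this, introduce the formal series
$D=\sum_{k\ge1}D_k\theta^k/k!$, and likewise $u$ and $\tu$. Let
$W_\theta$ be the Taylor series of the propagator at $\lambda+\theta$.
All series are truncated at order $n$, so convergence is not an issue.
Equation~\eqref{eq:rule} becomes
\begin{equation}
D'=(1-\chi+u+\tu)\,D+u-\tu\,,
\end{equation}
while \Eqsref{eq:cond} give
\begin{subequations}
\begin{align}
\cav{(1-\chi+u+\tu)\,g_-'}&=(W_\theta g)_-\,,\label{eq:minus}\\
\cav{g_+'+(u-\tu)\,g_-'}&=(W_\theta g)_+\,.
\end{align}
\end{subequations}
Multiplying the first of these by $D$, and adding the second,
\begin{equation}
\cav{g_+'+D'g_-'}=(W_\theta g)_++D\,(W_\theta g)_-\,.
\label{eq:key}
\end{equation}
By linearity, this remains true when $g$ is itself a series in $\theta$.
We can therefore iterate it back to the initial time, where $D=0$. This
shows that $\av{A_++DA_-}$ is the Taylor series of $\av{A}$ at
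$\lambda+\theta$, and \Eqref{eq:exact} follows. The same proof covers
mixed derivatives with respect to several parameters, if $n$ and $k$ are
read as multi-indices.

If the scheme and the initial condition treat the replicas
symmetrically, exchanging them changes the sign of $D_n$. In this case,
\Eqref{eq:exact} can be written as $\av{A(S)\,D_n}$. Thus, $D_n$ is a
Malliavin weight in exactly the sense of Ref.~\cite{WA14}: its average
at fixed $S$ is $P^{-1}\partial^nP/\partial\lambda^n$, where $P(S)$ is
the distribution of the system.

We now turn to the size of the weights. Write
$\nrm{X}{p}=\av{|X|^p}^{1/p}$. Suppose that there are constants $C_0$
and $K\ge1$ such that, for any given $j$ consecutive steps,
\begin{equation}
\mathrm{Prob}(\text{no reset in these steps})\le C_0\,e^{-j/K}\,.
\label{eq:tail}
\end{equation}
Let $\epsilon$ measure the size of an increment, and put
$\Lambda=\epsilon\sqrt K$. Specifically, suppose that at every step
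\begin{equation}
\nrm{u_k}{p},\ \nrm{\tu_k}{p}\le c_p\,\epsilon\,(1+\Lambda)^{k-1}
\label{eq:inc}
\end{equation}
for $k\le n$ and all $p\ge1$. This holds, for instance, whenever the
moments of the increments are bounded in time. Our second main result is
that \emph{\Eqsref{eq:tail} and \eqref{eq:inc} imply}
\begin{equation}
\sup_t\,\nrm{D_n(t)}{p}\le C\,\Lambda\,(1+\Lambda)^{n-1}\,,
\label{eq:bound}
\end{equation}
where $C$ depends only on $n$, $p$, $C_0$ and the constants $c_p$. The
proof is in Appendix~\ref{app:mom}. For large $\Lambda$, the mean square
weight is thus at most of order $(\epsilon^2K)^n$. The corresponding
estimate in ordinary MWS is $(\epsilon^2t)^n$, so the elapsed time has
been replaced by the interval between resets.

For steady state problems, no correlation function is needed. One simply
forms the average over a run of $N$ steps,
\begin{equation}
M_N=\frac1N\sum_{t=1}^N A_-(t)\,D_n(t)\,.
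\end{equation}
By \Eqref{eq:exact}, its mean is exactly the $n$th derivative of the
time average of $\av{A(t)}$. Suppose that \Eqsref{eq:tail} and
\eqref{eq:inc} also hold when the scheme is started, at any time, from
two independent samples of the distribution at that time. Then
(Appendix~\ref{app:mom})
\begin{equation}
\mathrm{Var}\,M_N\le C\,(1+\Lambda)^{2n}\,\frac KN\,
\sup_t\nrm{A(t)}{12}^2\,.
\label{eq:var}
\end{equation}
The only systematic error is the physical transient. If
$\partial^n\av{A(t)}/\partial\lambda^n$ relaxes exponentially to its
steady state value, this error is $O(1/N)$. A single pair of runs then
achieves the usual Monte Carlo accuracy, $O(N^{-1/2})$, at every order.

\section{Resets in ergodic systems}\label{sec:erg}
It remains to establish \Eqref{eq:tail}. Consider first the independent
replicas of Sec.~\ref{sec:con}. We assume that the algorithm is
geometrically ergodic, in the standard sense \cite{MT09}. That is, there
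are a steady state $\Pss$, a function $V\ge1$, and constants $C_1$ and
$\rho<1$, such that
\begin{equation}
|W^jg(S)-\av{g}_{\mathrm{ss}}|\le C_1\,\rho^j\,V(S)
\label{eq:geo}
\end{equation}
whenever $|g|\le V$. We take $\av{V}$ to be finite, both initially and
in steady state. We show in Appendix~\ref{app:tail} that \emph{this is
sufficient for \Eqref{eq:tail}}. Hence, if the moments of the $w_k$ are
bounded in time, \Eqsref{eq:bound} and \eqref{eq:var} both hold. None of
$V$, $\rho$ or $\Pss$ has to be known in order to run the method.

Independent replicas of a large system are seldom close, so $K$ can be
exponentially large in the number of degrees of freedom. One can do much
better if a coupling is available. Suppose that the replicas can be run
together, each with the correct dynamics, so that from any two states
they coincide after $K_c$ steps with probability at least one half. We
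treat a block of $K_c$ steps as a single update, and toss a fair coin:
\begin{itemize}
\item on heads, run the replicas independently, and set $\chi=0$ and
$u_k=2\,\mathbb{W}^{-1}\partial^k\mathbb{W}/\partial\lambda^k$, where
$\mathbb{W}$ is the product of the propagators along the block (likewise
for $\tu_k$);
\item on tails, run the coupling, set $u_k=\tu_k=0$, and reset if the
replicas finish in the same state.
\end{itemize}
The factor of two compensates for the coin, so \Eqsref{eq:cond} hold.
Each block gives a reset with probability at least $1/4$, whatever the
past, so \Eqref{eq:tail} holds with $C_0=1$ and $K=4$ blocks. Suppose
that the ordinary $k$th order weights accumulated over one block have
norms at most $c_p\,\epsilon(1+\epsilon)^{k-1}$. By \Eqref{eq:bound},
\emph{the pair weights obey the same bound, up to a constant, after any
number of blocks}, and \Eqref{eq:var} holds too. This version does not
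need a transition density with respect to a fixed measure, so it applies
to Metropolis sampling. For Glauber dynamics of a lattice spin system at
high temperature, $K_c$ corresponds to a number of sweeps which is only
logarithmic in the system size \cite{LP17}.

\section{Brownian motion in a force field}
We now consider overdamped Brownian dynamics in $d$ dimensions, with the
updating rule
\begin{equation}
x'=x+f(x)\,\dt+\xi\,.
\label{eq:bd}
\end{equation}
The components of $\xi$ are independent Gaussians of variance $2T\dt$,
the parameter enters through the force, $f$, and the system starts from
a fixed point. We assume that, for some $\kappa>0$ and $b\ge0$, and for
all $x$ and $\tx$,
\begin{equation}
\begin{split}
&|x-\tx+[f(x)-f(\tx)]\,\dt|\\
&\qquad\le(1-\kappa\,\dt)\,|x-\tx|+b\,\dt\,.
\end{split}
\label{eq:force}
\end{equation}
For example, let $f$ have Lipschitz constant $L$, and satisfy
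$(x-\tx)\cdot[f(x)-f(\tx)]\le-2\kappa|x-\tx|^2$ at separations greater
than $r_0$. Then \Eqref{eq:force} holds for $\dt\le2\kappa/L^2$, with
$b=(L+\kappa)r_0$. This is the class of forces which are contractive at
large distances \cite{Ebe16, DES24}. It allows multiple wells, high
barriers and non-conservative driving. We also assume that
$\nrm{\partial^kf/\partial\lambda^k}{p}\le c_pG$ along the trajectory,
for $1\le k\le n$ and all $p$.

The key observation is that \Eqref{eq:cb} requires the replicas to have
independent noise in only a few directions. Let $E$ be the space spanned
by the vectors $\partial^kf/\partial\lambda^k$, $1\le k\le n$, at $x$
and at $\tx$. Its dimension is at most $m=2n$, however large $d$ is. We
put $\alpha=1/(1+16m)$, and split the noise into independent parts,
$\xi=\xi_1+\xi_2$, with variances $2\alpha T\dt$ and
$2(1-\alpha)T\dt$. The first part generates the weights, and the second
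brings the replicas together:
\begin{itemize}
\item draw $\xi_1$, and obtain $\tilde\xi_1$ from it by redrawing the
components in $E$; move to $y=x+f(x)\,\dt+\xi_1$, and likewise to
$\tilde y$;
\item calculate
\begin{equation}
u_k=\frac{\partial^k}{\partial\theta^k}
\exp\Bigl(\frac{2\,\xi_1\cdot\Delta f-|\Delta f|^2\dt}{4\alpha T}\Bigr)
\Big|_{\theta=0}\,,
\label{eq:ubd}
\end{equation}
where $\Delta f=f(x;\lambda+\theta)-f(x;\lambda)$, and likewise $\tu_k$;
\item set $x'=y+\xi_2$; then, with probability
\begin{equation}
\min\Bigl\{1,\,\exp\frac{|x'-y|^2-|x'-\tilde y|^2}{4(1-\alpha)T\dt}\Bigr\}\,,
\end{equation}
set $\tx'=x'$ and $\chi=1$; otherwise, set $\chi=0$ and let $\tx'$ be
the mirror image of $x'$ in the plane which bisects $y$ and $\tilde y$.
\end{itemize}
The last stage is the standard reflection coupling \cite{LR86, EM19}.
By the reflection principle, it is equivalent to running two mirror
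image Brownian paths, which merge if they touch the plane.

This is a pair scheme. Each replica obeys \Eqref{eq:bd}, and resets
occur only when $x'=\tx'$, which gives \Eqsref{eq:ca} and \eqref{eq:cc}.
The exponential in \Eqref{eq:ubd} is the ratio of the perturbed to the
unperturbed density of $y$, which gives the first part of \Eqref{eq:cb}.
For the second part, note that $u_k$ has zero mean and depends on
$\xi_1$ only through its components in $E$, so it is independent of
$\tilde y$. Moreover, $\tx'-\tilde y$ has the same Gaussian
distribution, whatever the outcome of the first stage.

We prove in Appendix~\ref{app:tail} that \Eqref{eq:tail} holds with
$C_0=9$ and $K=1/(\gamma\,\dt)$, for all $\dt\le\dt_0$. The rate
$\gamma>0$ and the threshold $\dt_0$ depend only on $\kappa$, $b$, $T$
and $m$. Now put $\epsilon=G(\dt/2\alpha T)^{1/2}$. In the exponent of
\Eqref{eq:ubd}, the terms containing $\xi_1$ have norms $O(\epsilon)$
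and start at order $\theta$. The others have norms $O(\epsilon^2)$ and
start at order $\theta^2$. Hence, \Eqref{eq:inc} follows from H\"older's
inequality. We conclude that \emph{\Eqref{eq:bound} holds with}
\begin{equation}
\Lambda^2=\frac{G^2}{2\alpha T\gamma}\,,
\label{eq:lambd}
\end{equation}
\emph{which involves neither the time, nor the time step, nor the
dimension.} Equation~\eqref{eq:var} also holds, although there our
constant depends on $d$.

As an explicit example, let us take the one-dimensional trap of
Ref.~\cite{WA14}, $f=-\kappa x+h$, at $h=0$ and $T=1$. Independent
replicas are adequate here. The increments are
\begin{equation}
u_h=\frac\xi2\,,\quad u_\kappa=-\frac{x\,\xi}2\,,\quad
u_{h\kappa}=\frac{x\,(2\dt-\xi^2)}{4}\,.
\end{equation}
The weights $D_h$ and $D_\kappa$ follow \Eqref{eq:rule1}, and
\begin{equation}
\begin{split}
D_{h\kappa}'&=(1-\chi)\,D_{h\kappa}+u_{h\kappa}-\tu_{h\kappa}\\
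&\quad+(u_h+\tu_h)\,D_\kappa+(u_\kappa+\tu_\kappa)\,D_h\,.
\end{split}
\end{equation}
The ordinary mean square weights grow as $t/2$, $t/2\kappa$ and
$t^2/4\kappa$, respectively \cite{WA14}. By Sec.~\ref{sec:erg}, all
three pair weights have bounded moments.

In terms of $z=x-\tx$, the ratio in \Eqref{eq:swap} is
$\exp[-(1-\kappa\dt)zz'/2\dt]$. The reset probability is thus the chance
that Brownian interpolations of the two random displacements cross. The
continuous time version of the rule is therefore to reset the weights
whenever the particles pass one another. For this version, we find in
steady state (Appendix~\ref{app:trap})
\begin{equation}
\av{D_h^2}=\frac{2+\ln2}{\kappa}\,,\quad
\av{D_\kappa^2}=\frac{5/4+\ln2}{\kappa^2}\,.
\label{eq:trap}
\end{equation}
The smallest possible values for antisymmetric weights on independent
replicas are $2/\kappa$ and $1/\kappa^2$, and attaining them requires
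knowledge of the steady state distribution. The crossing rule comes
within factors of $1.35$ and $1.95$ of these limits.

The trap also shows that the power of $\Lambda$ in \Eqref{eq:bound}
cannot be lowered. Any weight for the $n$th derivative with respect to
$h$ has mean square at least
$\int dx\,(\partial^nP/\partial h^n)^2/P$. For the Gaussian steady
state, this is $n!/\kappa^n$ as $\dt\to0$. On the other hand, when
$b=0$, the rate $\gamma$ found in Appendix~\ref{app:tail} is
proportional to $\kappa$, so that $\Lambda^{2n}\propto\kappa^{-n}$.

\section{Conclusions}
We have shown that the growth of Malliavin weights can be removed
exactly, at all orders, for the price of simulating one extra replica.
The updating rule, \Eqref{eq:rule}, is the same for every algorithm;
only the way in which resets are generated has to be chosen. The benefit
appears once the run is longer than the interval between resets. For
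independent replicas, this favours systems with few degrees of freedom,
and larger systems call for one of the coupled schemes. Even then, slow
physical relaxation is not avoided. In particular, $b$ and $G$ may grow
with the number of interacting particles, and our rate $\gamma$ is
exponentially small in $b^2/\kappa T$. We have not tried to optimise the
constants, and numerical work will be needed to compare the practical
efficiency with that of the first order methods in
Refs.~\cite{WR26, Ary23, Ary26}.

\appendix

\section{Moment bounds}\label{app:mom}
Here, we prove \Eqsref{eq:bound} and \eqref{eq:var}. The constant $C$
may change from line to line. We use Burkholder's inequality
\cite{Bur73}, combined with Minkowski's inequality: for martingale
differences $\zeta_1,\dots,\zeta_J$, and $p\ge2$,
\begin{equation}
\bigl\lVert\max_{j\le J}|\zeta_1+\dots+\zeta_j|\bigr\rVert_p
\le B_p\sqrt J\,\max_j\nrm{\zeta_j}{p}\,,
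\label{eq:burk}
\end{equation}
where $B_p$ depends only on $p$.

Write \Eqref{eq:rule} as $D_n(j)=(1-\chi_j)D_n(j-1)+\zeta_j$. Taking
$g=1$ in \Eqref{eq:cb} shows that the $\zeta_j$ are martingale
differences. Suppose that \Eqref{eq:bound} holds for all $p$ at orders
below $n$ (for $n=1$, there is nothing to suppose). Then
\Eqref{eq:inc} and H\"older's inequality give
\begin{equation}
\nrm{\zeta_j}{2p}\le Z\equiv C\epsilon\,(1+\Lambda)^{n-1}\,.
\end{equation}
Let $\ell$ be the last step up to $t$ at which a reset occurred, with
$\ell=1$ if there was none. Then $D_n(t)=\zeta_\ell+\dots+\zeta_t$. For
$i=0,1,\dots$, consider the event $iK\le t-\ell<(i+1)K$. By
\Eqref{eq:tail}, its probability is at most $C_0e^{-i}$. On this event,
$D_n(t)$ is a difference of two partial sums taken from the start of a
fixed window, namely the last $\lceil(i+1)K\rceil\le2(i+1)K$ steps (or
the whole run, if this is shorter). Applying H\"older's inequality and
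\Eqref{eq:burk} to each event, and summing,
\begin{equation}
\nrm{D_n(t)}{p}\le2B_{2p}Z\sum_{i\ge0}
(C_0e^{-i})^{1/(2p)}\sqrt{2(i+1)K}\,.
\end{equation}
The right-hand side is $CZ\sqrt K$, which proves \Eqref{eq:bound}. No
independence between the resets and the increments has been used.

For the time average, fix $s\le t$. Let $a_k(S)$ be the $k$th
$\lambda$-derivative of the mean of $A(t)$, given the state $S$ at time
$s$. We first show that $a_k$ is nearly constant when $t-s\gg K$. Start
the scheme at time $s$ from two independent samples. Iterating
\Eqref{eq:minus} shows that $(a_k)_-$ is the conditional mean of
$L_kA_-(t)$, where
\begin{equation}
\sum_{k\ge0}L_k\frac{\theta^k}{k!}=
\prod_{j=s+1}^{t}\bigl[1-\chi_j+u(j)+\tu(j)\bigr]\,.
\end{equation}
We have $L_0\in\{0,1\}$. For $k\ge1$, the $L_k$ obey \Eqref{eq:rule}
with $(u_k+\tu_k)L_0$ in place of $u_k-\tu_k$. The argument above
therefore gives $\nrm{L_k}{p}\le C(1+\Lambda)^k$.

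Each reset contributes a factor of order $\theta$ to the product, so
$L_k=0$ if there are more than $k$ resets. Otherwise, at least one of
$k+1$ fixed, disjoint windows of $\lfloor(t-s)/(k+1)\rfloor$ steps is
free of resets. This has probability at most $Ce^{-(t-s)/[(k+1)K]}$.
Using Jensen's inequality, and then H\"older's inequality with three
equal exponents, we obtain for $k\le n$
\begin{equation}
\begin{split}
\nrm{a_k-\av{a_k}}{4}&\le2\nrm{(a_k)_-}{4}\\
&\le C\,A_*(1+\Lambda)^k\,e^{-(t-s)/K_*}\,,
\end{split}
\label{eq:flat}
\end{equation}
where $A_*=\sup_t\nrm{A(t)}{12}$ and $K_*=12(n+1)K$.

We now return to the actual pair, and put $H_t=A_-(t)D_n(t)$. By
\Eqref{eq:key}, the mean of $H_t$, given the history up to $s$, is
\begin{equation}
(a_n)_++\sum_{k=0}^{n-1}\binom nk D_{n-k}(s)\,(a_k)_-\,.
\label{eq:condH}
\end{equation}
The left-hand side of \Eqref{eq:flat} involves only one replica. By the
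triangle inequality, it bounds both $\nrm{(a_k)_-}{4}$ and
$\nrm{(a_k)_+-\av{a_k}}{4}$ for the actual pair. Subtracting the
constant $\av{a_n}$ from \Eqref{eq:condH}, and using \Eqref{eq:bound}
and the Cauchy--Schwarz inequality, we find
\begin{equation}
|\mathrm{Cov}(H_s,H_t)|\le C\,A_*^2(1+\Lambda)^{2n}e^{-(t-s)/K_*}\,.
\end{equation}
Summing over $s$ and $t$ gives \Eqref{eq:var}.

\section{The interval between resets}\label{app:tail}
\subsection{Independent replicas}
Let $R(S,\tS)$ be the probability of a reset in the next step, and let
$\bar R$ be its average over two independent steady state samples. Both
products in \Eqref{eq:swap} are at least $o(S')\,o(\tS')$, where
$o(S')=\min\{W(S\to S'),W(\tS\to S')\}$. Hence, $R\ge(\int o)^2$. If
$\bar R$ were zero, we would have
$\int dS'\,W(S\to S')\,W(\tS\to S')=0$ for almost all pairs. Averaging
this over $S$ and $\tS$ would give $\int dS'\,\Pss(S')^2=0$, which is
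impossible. Thus, $\bar R>0$.

We now use a weighted norm argument, in the manner of Ref.~\cite{HM11}.
Put $U=V(S)+V(\tS)$ and $\nu=\bar R/(4\av{V}_{\mathrm{ss}})$. Applying
\Eqref{eq:geo} to each replica in turn, the probability of a reset at
the $J$th step from $(S,\tS)$ is at least $\bar R-C_1\rho^{J-1}U$. The
mean of $U$ after $J$ steps is at most
$2\av{V}_{\mathrm{ss}}+C_1\rho^JU$. Choose $J$ such that
$C_1\rho^{J-1}(1+\nu)\le\nu/2$. If $I$ is the indicator that no reset
occurs in these $J$ steps, then
\begin{equation}
\begin{split}
\av{I\,[1+\nu U(J)]}&\le1-\bar R/2+\nu U/2\\
&\le(1-\bar R/2)(1+\nu U)\,,
\end{split}
\end{equation}
where the average is taken at fixed starting states. We iterate this
over successive groups of $J$ steps, and note that $\av{U(t)}$ is
bounded, by \Eqref{eq:geo}. This gives \Eqref{eq:tail}, with
$K=2J/\bar R$ and $C_0=2[1+\nu\sup_t\av{U(t)}]$.

\subsection{Brownian dynamics}
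We use a concave function of the separation, following
Refs.~\cite{Ebe16, EM19}. The new feature is the independent noise in
$E$, which pushes the replicas apart most strongly when they are about
to meet.

Put $T_1=(1-\alpha)T$, $b_1=b+2\sqrt{\kappa T}$ and
$\beta=\kappa T_1/b_1^2\le1/4$. We take $\dt_0=T_1/(400\,b_1^2)$, and
choose the unit of length so that $b_1=T_1$. With $c^2=T_1\dt$, we then
have $c\le1/20$, $b_1\dt=c^2$ and $\kappa\dt=\beta c^2$. Let
$r=|x-\tx|$ and $s=r+c$, and define
\begin{equation}
\phi(s)=1+\eta s+\int_0^s\!\omega(v)\,dv\,,\quad
\omega(s)=\frac{e^{-s}}{\sqrt s}\,,
\end{equation}
where $\eta=\omega(4/\beta)/6\le\beta$. Note that
$1\le\phi\le3(1+\beta s)$, and that
$\psi=-\phi''=[1+1/(2s)]\,\omega$ is positive, decreasing and convex.

Consider the first stage of the update, and let $s_1=|y-\tilde y|+c$.
The vector $\xi_1-\tilde\xi_1$ has zero mean, and its mean square is at
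most $4m\alpha T\dt=c^2/4$. By \Eqref{eq:force}, Jensen's inequality and
the triangle inequality,
\begin{equation}
\begin{split}
\av{s_1}-c&\le b\,\dt+\sqrt{(1-\kappa\dt)^2r^2+c^2/4}\\
&\le b\,\dt+(1-\kappa\dt)\sqrt{r^2+c^2/4}+\kappa c\,\dt/2\,.
\end{split}
\end{equation}
Now $\sqrt{r^2+c^2/4}-r\le c^2/(4r+2c)\le c^2/(2s)$, and
$b+3\kappa c/2\le b_1$. Hence,
\begin{equation}
\av{s_1}\le s+\delta\,,\quad
\delta=c^2\Bigl(1+\frac1{2s}-\beta s\Bigr)\le c\,.
\label{eq:stage1}
\end{equation}

In the reflection stage, the separation moves as a standard Brownian
motion, $B(v)$, for $0\le v\le8c^2$, and is stopped at zero. A reset
occurs if it reaches zero. By It\^o's formula, the mean of $\phi(B+c)$
decreases at the rate $\psi(B+c)/2$ until then. Discarding a stopped
path removes a further amount $\phi(c)\ge1\ge4c^2\psi(c)$, which is at
least what would be lost if the same rate continued to the end of the
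stage. Therefore, at fixed $s_1$,
\begin{equation}
\begin{split}
\av{(1-\chi)\,\phi(s')}&\le\phi(s_1)
-\frac12\int_0^{8c^2}\!\!\av{\psi(B+c)}\,dv\\
&\le\phi(s_1)-4c^2\psi(s_1)\,.
\end{split}
\label{eq:stage2}
\end{equation}
The second line uses the convexity of $\psi$, and the fact that the
stopped motion is a martingale.

The last expression is increasing and concave in $s_1$. When we average
over the first stage, we can thus replace $s_1$ by $s+\delta$. We also
have $\phi(s+\delta)\le\phi(s)+\delta\,\phi'(s)$ and, since
$\delta\le c\le s$,
\begin{equation}
\psi(s+\delta)\ge\psi(s+c)\ge2^{-3/2}e^{-c}\,\psi(s)\ge\psi(s)/3\,.
\end{equation}
For the whole step, this gives
\begin{equation}
\begin{split}
&\av{(1-\chi)\,\phi(s')}-\phi(s)\\
&\qquad\le c^2\Bigl[\Bigl(\eta-\frac\omega3\Bigr)
\Bigl(1+\frac1{2s}\Bigr)-\eta\beta s\Bigr]\,.
\end{split}
\end{equation}
For $s\le4/\beta$, we have $\omega\ge6\eta$, and the square bracket is
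at most $-\eta(1+\beta s)$. For $s\ge4/\beta$, it is at most
$\eta(2-\beta s)\le-\eta(1+\beta s)/3$. In both cases, it is at most
$-\eta\phi/9$, so that
\begin{equation}
\av{(1-\chi)\,\phi(s')}\le(1-\gamma\,\dt)\,\phi(s)\,,\quad
\gamma=\frac{\eta\kappa}{9\beta}\,.
\end{equation}
Since $\phi\ge1$, iteration gives \Eqref{eq:tail} with
$K=1/(\gamma\dt)$ and $C_0=\sup_t\av{\phi}$.

Finally, \Eqref{eq:force} and the convexity of the square give
\begin{equation}
\av{r'^2}\le(1-\kappa\dt)\av{r^2}+b^2\dt/\kappa+9c^2\,.
\label{eq:r2}
\end{equation}
As $r=0$ initially, $\av{r^2}\le\beta^{-2}+9\beta^{-1}$ at all times.
Hence, $\beta\av{s}\le2$ and $\av{\phi}\le9$, as claimed. For two
independent runs, \Eqref{eq:r2} holds with $4dT\dt$ in place of $9c^2$,
so their mean square separation is also bounded in time. This supplies
the extra hypothesis for \Eqref{eq:var}, with a value of $C_0$ which
depends on $d$.

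\section{Analytic results for the harmonic trap}\label{app:trap}
We work in continuous time, with $T=1$ and two independent replicas in
steady state. Let $Q=\partial\ln\Pss/\partial\lambda$ and
$F=\partial f/\partial\lambda=dQ/dx$. By It\^o's formula, the ordinary
weight accumulated along a path is
\begin{equation}
\begin{split}
\frac12\int F\,(dx-f\,dt)&=\frac{Q_{\mathrm{end}}-Q_{\mathrm{start}}}2\\
&\quad-\frac12\int\Bigl(\frac{dF}{dx}+Ff\Bigr)dt\,.
\end{split}
\end{equation}
It therefore exceeds the weight of the reversed path by
$Q_{\mathrm{end}}-Q_{\mathrm{start}}$. We apply this to both replicas,
from their last crossing to the present. The starting values cancel, and
\begin{equation}
D=Q(x)-Q(\tx)+Y\,,
\end{equation}
where $Y$ is the difference of the weights of the reversed paths. By
detailed balance, these paths are independent solutions of the same
Langevin equation, started from $x$ and $\tx$, and stopped when they
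first meet, at time $\tau$. Thus, $Y$ is a stopped martingale, with zero
mean at fixed $x$ and $\tx$, and
\begin{equation}
\av{D^2}=2\av{Q^2}+\frac12\Bigl\langle\int_0^\tau
[F(x)^2+F(\tx)^2]\,dt\Bigr\rangle\,.
\label{eq:D2}
\end{equation}

The separation, $z$, is a stationary Ornstein--Uhlenbeck process of
variance $2/\kappa$, and so is proportional to
$e^{-\kappa t}B(e^{2\kappa t})$ for a Brownian motion $B$. The arcsine
law for the zeros of $B$ gives
$\mathrm{Prob}(\tau>t)=(2/\pi)\arcsin e^{-\kappa t}$. This exponential
tail justifies our use of optional stopping, and its integral is
$\av{\tau}=(\ln2)/\kappa$.

For $\lambda=h$, we have $F=1$ and $Q=x$, so that
$\av{D_h^2}=2/\kappa+\av{\tau}$. For $\lambda=\kappa$, we have $F=-x$
and $Q=(1/\kappa-x^2)/2$, so that $2\av{Q^2}=1/\kappa^2$. We write
$(x^2+\tx^2)/2=X^2+z^2/4$, where the midpoint, $X$, is independent of
$z$ and has variance $1/(2\kappa)$. Since $z^2$ has drift
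$4-2\kappa z^2$ and vanishes at $\tau$,
\begin{equation}
\Bigl\langle\int_0^\tau\! z^2\,dt\Bigr\rangle
=\frac{2/\kappa+4\av{\tau}}{2\kappa}=\frac{1+2\ln2}{\kappa^2}\,.
\end{equation}
Substitution in \Eqref{eq:D2} completes the derivation of
\Eqsref{eq:trap}.

Lastly, any exact antisymmetric weight on independent replicas satisfies
$\av{D\,[Q(x)-Q(\tx)]}=2\av{Q^2}$. The Cauchy--Schwarz inequality then
gives $\av{D^2}\ge2\av{Q^2}$, with equality only for $D=Q(x)-Q(\tx)$.
These are the lower limits quoted in the main text.

\end{document}
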